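\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\AZ}{\mathcal{A}^{\mathbb{Z}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A short proof of Sanov's theorem for correlated quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bjelakovi\'c, Deuschel, Kr\"uger, Seiler, Siegmund-Schultze and Szko\l a
extended Sanov's theorem to stationary states of a quantum spin chain, tested
against a correlated reference state. We give a short proof of their theorem
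in its full generality. The separating projection is obtained in one step,
from a likelihood ratio between the reference state and a fixed mixture of
product states. The proof needs no Shannon--McMillan theorem, equipartition
property or universal compression theorem. We also prove directly that
$\ast$-mixing reference states satisfy the hypothesis of the theorem.
\end{abstract}

\section{Introduction}

On long intervals a stationary source concentrates on a typical set or, in the
quantum case, on a typical subspace. Suppose that one subspace has to be
typical for every member of a family $\Omega$ of sources. How small can its
probability be under a reference source $\Phi$? For classical iid sources
\emph{Sanov's theorem} \cite{sanov} gives the answer: the best exponent is the
infimum of the relative entropies of the members of $\Omega$ with respect to
$\Phi$. When $\Omega$ has one element this is \emph{Stein's lemma}.

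The quantum Stein's lemma for iid states is due to Hiai and Petz \cite{hp1}
and to Ogawa and Nagaoka \cite{on}. The quantum iid Sanov theorem is due to
Hayashi \cite{hayashi} and to Bjelakovi\'c et al.\ \cite{iid}. Correlated
states were treated by Bjelakovi\'c, Deuschel, Kr\"uger, Seiler,
Siegmund-Schultze and Szko\l a \cite{source}. Their theorem allows any family
$\Omega$ of stationary states and any reference state $\Phi$, stationary or
not. Its hypothesis, the \emph{HP-condition}, is that the direct half of
Stein's lemma holds for the ergodic components of the members of $\Omega$. They
also showed that this hypothesis holds whenever $\Phi$ is $\ast$-mixing.

The proof in \cite{source} starts from the quantum Shannon--McMillan theorem
\cite{qsm} and derives a relative equipartition property for the eigenvalues
of $\Phi$. It then cuts $\Omega$ into slices of nearly constant cross entropy
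and applies the universal compression theorem of Kaltchenko and Yang \cite{ky}
to each slice. The result on mixing states rests in addition on the ergodic
Stein's lemma of \cite{bs} and on the construction inside its proof. Later work
has treated composite null hypotheses against alternatives built from product
states \cite{noetzel,mosonyi,lami}, and single ergodic states against Gibbs
states \cite{sagawa}. We know of no other proof of the theorem of
\cite{source} in its full generality.

Our aim is to prove it without any of these ingredients.
Theorems~\ref{thm:erg}, \ref{thm:mix} and \ref{thm:stat} below contain
Theorems~5, 10 and 11 of \cite{source}, the last of which is the general
statement. Infinite relative entropy rates are included and need no separate
argument. For Sanov's theorem we use only the monotonicity of relative entropy
under a two-outcome measurement, the existence of the entropy rate, and the
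ergodic decomposition that enters the statement. For mixing states we add the
mean ergodic theorem and the Krein--Milman theorem.

Several of the ideas are borrowed. Mixtures over a countable family of models
are standard in universal coding \cite{davisson,ryabko}, and Ryabko and Astola
\cite{ra} test classical processes by comparing the reference measure with a
universal code. A classical process from which no stationary process can be
separated exponentially is constructed in \cite{xu}. The operator $z$ of
Lemma~\ref{lem:ratio} is a geometric mean \cite{pw}, familiar from the
measurement of Fuchs and Caves \cite{fc}. Its use as a contraction that
enforces an operator inequality follows Datta and Renner \cite{dr} and, for the
geometric mean itself, Regula, Lami and Datta \cite{rld}. In
Section~\ref{sec:mix}, the gaps between blocks come from \cite{hp2}, the
passage to a power of the shift from \cite{qsm,bs}, and the test $uvu$ from the
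iid argument of \cite{revisited} (see also \cite{datta}). What we add is
Proposition~\ref{prop:univ}, by which one sequence of projections matches every
test for every stationary state, and the reduction of all three theorems to it.

\bigskip

The proof runs as follows. In Section~\ref{sec:equiv} we construct a state
$\Lambda$ such that any tests which are exponentially unlikely under $\Lambda$
are unlikely under every stationary state. We then form a likelihood ratio
projection $p_n$ for $\Lambda$ against $e^{nr}\Phi$. Let $t_n$ be tests that
separate a stationary state $\Psi$ from $\Phi$ at a rate larger than $r$. The
part of $t_n$ that $p_n$ misses is exponentially unlikely under $\Lambda$, hence
unlikely under $\Psi$. So $p_n$ is typical for $\Psi$ as well. This gives
Sanov's theorem for ergodic states. In Section~\ref{sec:mix} we verify the
HP-condition for mixing reference states. In Section~\ref{sec:stat}, which does
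not depend on Section~\ref{sec:mix}, we integrate over ergodic components.
Section~\ref{sec:cor} recovers the results on typical subspaces as corollaries.

\section{Setting and notation}\label{sec:setting}

Let $\A$ be a finite-dimensional $C^*$-algebra, that is, a direct sum of matrix
algebras. Let $\Tr$ be the sum of the matrix traces, and put $d=\Tr\one$. A
state $\psi$ on such an algebra has a density $D_\psi$, with
$\psi(a)=\Tr D_\psi a$. It is \emph{faithful} if $D_\psi$ is invertible.
Entropy and relative entropy are
\[
S(\psi)=-\Tr D_\psi\log D_\psi ,\qquad
S(\psi,\varphi)=\Tr D_\psi(\log D_\psi-\log D_\varphi),
\]
where $S(\psi,\varphi)=+\infty$ unless the support of $\psi$ lies in that of
$\varphi$. Logarithms are natural and $\log 0=-\infty$.

For finite $T\subset\mathbb{Z}$ let $\A^T=\bigotimes_{i\in T}\A$. These
algebras generate the quasilocal algebra $\AZ$, on which the right shift $\tau$
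acts. The restriction of a state $\Psi$ to $\A^T$ is $\Psi^{(T)}$, and for
$T=\{0,\dots,n-1\}$ we write $\A^{(n)}$ and $\Psi^{(n)}$. A state is
\emph{stationary} if it is $\tau$-invariant, and \emph{ergodic} if it is
extremal among the stationary states. We put
\[
s(\Psi)=\lim_{n\to\infty}\frac1nS(\Psi^{(n)}),\qquad
s(\Psi,\Phi)=\lim_{n\to\infty}\frac1nS(\Psi^{(n)},\Phi^{(n)}).
\]
The first limit exists for stationary $\Psi$, by subadditivity. The second is
taken in $[0,\infty]$ and need not exist. When it exists for all
$\Psi\in\Omega$, we write $s(\Omega,\Phi)=\inf_{\Psi\in\Omega}s(\Psi,\Phi)$.

A \emph{test} is an operator $t$ with $0\le t\le\one$. In a sequence $\{t_n\}$
of tests or projections it is understood that $t_n\in\A^{(n)}$. The sequence is
\emph{typical} for $\Psi$ if $\Psi(t_n)\to1$, and typical for a set of states
if it is typical for each of them.

Relative entropy does not increase under the measurement $\{t,\one-t\}$
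\cite{lindblad}, and a distribution on two points has entropy at most $\log2$.
Hence, for every test $t$ and every real $a$,
\begin{equation}\label{eq:weak}
\varphi(t)\le e^{-a}\quad\Longrightarrow\quad
a\,\psi(t)\le S(\psi,\varphi)+\log2 .
\end{equation}
This is the usual weak converse inequality \cite{hp1}. We shall use it for
achievability as well as for optimality.

When $\A$ is the algebra of functions on a finite alphabet, states are
processes and projections are sets of words. The classical theorems of
\cite{source} are therefore special cases of the theorems below.

\section{Sanov's theorem is equivalent to the HP-condition}\label{sec:equiv}

For states $\Psi,\Phi$ on $\AZ$ and $\varepsilon\in(0,1)$ let
\begin{align*}
\beta_{\varepsilon,n}(\Psi,\Phi)&=\min\{\log\Phi(q):\ q\in\A^{(n)}
\text{ a projection},\ \Psi(q)\ge1-\varepsilon\},\\
\bar\beta_\varepsilon(\Psi,\Phi)&=\limsup_{n\to\infty}
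\frac1n\beta_{\varepsilon,n}(\Psi,\Phi).
\end{align*}

\begin{definition}[\cite{source}]
The pair $(\Psi,\Phi)$ satisfies the \emph{HP-condition} if $s(\Psi,\Phi)$
exists and $\bar\beta_\varepsilon(\Psi,\Phi)\le-s(\Psi,\Phi)$ for every
$\varepsilon\in(0,1)$. If this holds for every ergodic $\Psi$, then $\Phi$ is
an \emph{HP-state}.
\end{definition}

\begin{theorem}\label{thm:erg}
For a state $\Phi$ on $\AZ$ and a set $\Theta$ of ergodic states, the following
are equivalent.
\begin{itemize}
\item[1.] Every pair $(\Psi,\Phi)$ with $\Psi\in\Theta$ satisfies the
HP-condition.
\item[2.] The rate $s(\Psi,\Phi)$ exists for all $\Psi\in\Theta$. For every
$\Omega\subseteq\Theta$ and every real $r<s(\Omega,\Phi)$, some sequence of
projections $\{p_n\}$ is typical for $\Omega$ and satisfies
\[
\limsup_{n\to\infty}\frac1n\log\Phi(p_n)\le-r .
\]
Every sequence of projections $\{\widetilde p_n\}$ that is typical for $\Omega$
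satisfies
\[
\liminf_{n\to\infty}\frac1n\log\Phi(\widetilde p_n)\ge-s(\Omega,\Phi).
\]
\end{itemize}
\end{theorem}

The wording of \cite{source} is obtained by taking $r=s(\Omega,\Phi)-\eta$, or
$r=1/\eta$ if $s(\Omega,\Phi)=\infty$, where $\eta>0$.

\subsection{A universal state and a likelihood ratio projection}

\begin{lemma}\label{lem:univ}
There is a state $\Lambda$ on $\AZ$, with every $\Lambda^{(n)}$ faithful, such
that for every stationary state $\Psi$ and every sequence of tests $\{t_n\}$,
\[
\limsup_{n\to\infty}\frac1n\log\Lambda(t_n)<0
\quad\Longrightarrow\quad\Psi(t_n)\to0 .
\]
\end{lemma}

\begin{proof}
For each $m$ choose a countable dense subset of the faithful states on
$\A^{(m)}$. Each chosen $\theta$ defines a product state on $\AZ$, with
marginal $\theta$ on every block $\{im,\dots,im+m-1\}$. List all these product
states as $\Lambda_1,\Lambda_2,\dots$ and put
$\Lambda=\sum_{j\ge1}2^{-j}\Lambda_j$.

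Let $\Psi$ be stationary, and let $\Lambda_j$ come from $\theta$ on $\A^{(m)}$.
The logarithm of the density of $\Lambda_j^{(n)}$ is a sum of
$\lfloor n/m\rfloor$ translates of $\log D_\theta$ and a boundary term whose
norm is bounded in $n$. Therefore
\[
s(\Psi,\Lambda_j)=-\frac1m\Psi(\log D_\theta)-s(\Psi).
\]
The function $\theta\mapsto-\Psi(\log D_\theta)$ is continuous on the faithful
states. Along $D_\theta=(1-\varepsilon)D_{\Psi^{(m)}}+\varepsilon d^{-m}\one$
it tends to $S(\Psi^{(m)})$ as $\varepsilon\to0$. Since
$S(\Psi^{(m)})/m\to s(\Psi)$, it follows that $\inf_js(\Psi,\Lambda_j)=0$.

Now choose $\delta>0$ with $\limsup\frac1n\log\Lambda(t_n)<-\delta$. For each
$j$ we have $\Lambda_j(t_n)\le2^j\Lambda(t_n)\le e^{-n\delta}$ when $n$ is
large. So (\ref{eq:weak}) gives $\delta\limsup\Psi(t_n)\le s(\Psi,\Lambda_j)$.
Take the infimum over $j$.
\end{proof}

\begin{lemma}\label{lem:ratio}
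Let $\omega,\varphi$ be states on a finite-dimensional $C^*$-algebra, with
$\omega$ faithful, and let $\lambda>0$. There are a projection $p$ and a test
$z$ such that
\[
\varphi(p)\le2/\lambda,\qquad\one-p\le2z,\qquad
\omega(ztz)\le\lambda\varphi(t)\quad\text{for every test }t .
\]
\end{lemma}

\begin{proof}
Put $B=\lambda D_\varphi$, $C=D_\omega+B$ and
\[
z=C^{-1/2}\bigl(C^{1/2}BC^{1/2}\bigr)^{1/2}C^{-1/2}.
\]
Then $z\ge0$ and $zCz=B$. If $z\xi=\mu\xi$ with $\xi\ne0$, then
$\mu^2\langle\xi,C\xi\rangle=\langle\xi,B\xi\rangle\le\langle\xi,C\xi\rangle$.
Hence $z\le\one$. Multiplying $zCz=B$ by $t$ and taking the trace gives
\[
\omega(ztz)+\lambda\varphi(ztz)=\lambda\varphi(t).
\]
This proves the third assertion. For $t=\one$ it gives
$\lambda\varphi(\one-z^2)=\omega(z^2)\le1$. Let $p$ be the spectral projection
of $z$ for the interval $[0,\frac12]$. Then $p\le2(\one-z^2)$ and
$\one-p\le2z$, which proves the other two.
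\end{proof}

\begin{remark}
In the abelian case $p$ is the indicator of $\{D_\omega\ge3\lambda D_\varphi\}$,
the ordinary likelihood ratio test.
\end{remark}

\begin{proposition}\label{prop:univ}
For every state $\Phi$ on $\AZ$ and every real $r$ there are projections
$p_n=p_n(\Phi,r)\in\A^{(n)}$ with
\begin{equation}\label{eq:size}
\Phi(p_n)\le2e^{-nr}\qquad\text{for all }n
\end{equation}
and with the following property. Let $\Xi$ be a state that is bounded above by
a multiple of a stationary state, and let $\{t_n\}$ be tests with
$\limsup\frac1n\log\Phi(t_n)<-r$. Then
\begin{equation}\label{eq:compare}
\limsup_{n\to\infty}\Xi(\one-p_n)\le
2\limsup_{n\to\infty}\Xi(\one-t_n)^{1/2}.
\end{equation}
In particular, $\{p_n\}$ is typical for every stationary $\Xi$ such that
$(\Xi,\Phi)$ satisfies the HP-condition and $s(\Xi,\Phi)>r$.
\end{proposition}

\begin{proof}
Take $p_n$ and $z_n$ from Lemma~\ref{lem:ratio} with $\omega=\Lambda^{(n)}$,
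$\varphi=\Phi^{(n)}$ and $\lambda=e^{nr}$. Then (\ref{eq:size}) holds. The
operators $z_nt_nz_n$ are tests, and $\Lambda(z_nt_nz_n)\le e^{nr}\Phi(t_n)$
decays exponentially. By Lemma~\ref{lem:univ} their expectations tend to zero
in every stationary state, and hence in $\Xi$. The Cauchy--Schwarz inequality
gives
\begin{align*}
\tfrac12\,\Xi(\one-p_n)\le\Xi(z_n)
&=\Xi(t_nz_n)+\Xi\bigl((\one-t_n)z_n\bigr)\\
&\le\Xi(z_nt_nz_n)^{1/2}+\Xi(\one-t_n)^{1/2},
\end{align*}
and (\ref{eq:compare}) follows.

For the last assertion let $t_n$ be a minimizer in
$\beta_{\varepsilon,n}(\Xi,\Phi)$. Since $\bar\beta_\varepsilon(\Xi,\Phi)<-r$,
inequality (\ref{eq:compare}) gives
$\limsup\Xi(\one-p_n)\le2\sqrt\varepsilon$. The projections $p_n$ do not depend
on $\varepsilon$, so we may let $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:erg}}

Assume statement 1. For $r<s(\Omega,\Phi)$ the projections $p_n(\Phi,r)$ are
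typical for $\Omega$ and satisfy (\ref{eq:size}). Next let $\{\widetilde p_n\}$
be typical for $\Omega$, and let $a$ be a real number with
$\liminf\frac1n\log\Phi(\widetilde p_n)<-a$. Then
$\Phi(\widetilde p_n)\le e^{-na}$ for infinitely many $n$, and (\ref{eq:weak})
gives $a\le s(\Psi,\Phi)$ for each $\Psi\in\Omega$. Thus $a\le s(\Omega,\Phi)$,
which proves the lower bound.

Conversely, statement 2 with $\Omega=\{\Psi\}$ gives
$\bar\beta_\varepsilon(\Psi,\Phi)\le-r$ for every $\varepsilon$ and every
$r<s(\Psi,\Phi)$. \qed

\section{$\ast$-mixing states are HP-states}\label{sec:mix}

A stationary state $\Phi$ is \emph{$\ast$-mixing} if for every $c>1$ there is
an $l\ge1$ such that
\begin{equation}\label{eq:mix}
c^{-1}\,\Phi^{(I)}\otimes\Phi^{(J)}\le\Phi^{(I\cup J)}\le
c\,\Phi^{(I)}\otimes\Phi^{(J)}
\end{equation}
for all finite $I\subset\{\dots,-1,0\}$ and $J\subset\{l,l+1,\dots\}$. In
\cite{source} the sets $I$ and $J$ are intervals of equal length, which is
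equivalent by restriction to subalgebras.

\begin{theorem}\label{thm:mix}
Let $\Phi$ be a stationary state satisfying the upper bound in (\ref{eq:mix})
for some $c$ and $l$. Then $\Phi$ is an HP-state. In particular, every
$\ast$-mixing state is an HP-state.
\end{theorem}

We use the mean ergodic theorem in the following form. If $\Xi$ is extremal
among the $\tau^k$-invariant states on $\AZ$ and $a\in\AZ$ is self-adjoint,
then
\begin{equation}\label{eq:met}
\lim_{N\to\infty}\Xi\Bigl(\Bigl(\frac1N\sum_{j=0}^{N-1}\tau^{jk}(a)
-\Xi(a)\one\Bigr)^{2}\Bigr)=0 .
\end{equation}
This is von Neumann's theorem in the GNS space of $\Xi$, where the invariant
vectors form a one-dimensional space \cite[Theorem~4.3.17]{br}.

\begin{proof}
Let $\Psi$ be ergodic and write $S_m=S(\Psi^{(m)},\Phi^{(m)})$. Fix a real
$r<\limsup S_m/m$. It suffices to show that $p_n=p_n(\Phi,r)$ is typical for
$\Psi$. Indeed, (\ref{eq:size}) and (\ref{eq:weak}) then give
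$r\le\liminf S_n/n$ and $\bar\beta_\varepsilon(\Psi,\Phi)\le-r$. Letting $r$
increase to $\limsup S_m/m$ yields both the existence of $s(\Psi,\Phi)$ and the
HP-condition.

\smallskip
1. \emph{Two local observables.} Choose $m$ such that $S_m-\log c>kr$, where
$k=m+l$. Define self-adjoint $x,y\in\A^{(m)}$ by
\[
e^{-x}=(1-\varepsilon)D_{\Psi^{(m)}}+\varepsilon d^{-m}\one,\qquad
e^{-y}=D_{\Phi^{(m)}}+\varepsilon\one .
\]
As $\varepsilon\to0$ we have $\Psi(y-x)\to S_m$, also if $S_m=\infty$. Fix
$\varepsilon,\delta>0$ so small that
\[
b:=\Psi(y-x)-2\delta-\log c>kr .
\]

\smallskip
2. \emph{One ergodic component.} Consider the $\tau^k$-invariant states $\Xi$
with
\begin{equation}\label{eq:avg}
\frac1k\sum_{i=0}^{k-1}\Xi\circ\tau^{-i}=\Psi .
\end{equation}
The left side is stationary and depends affinely and continuously on $\Xi$, and
$\Psi$ is an extremal stationary state. So the solutions of (\ref{eq:avg}) form
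a weak-$\ast$ compact face of the set of $\tau^k$-invariant states. This face
contains $\Psi$. By the Krein--Milman theorem, $\Xi(y-x)$ attains its maximum
over the face at an extreme point $\Xi$. This state satisfies (\ref{eq:met}),
(\ref{eq:avg}) and $\Xi(y-x)\ge\Psi(y-x)$.

\smallskip
3. \emph{A test for this component.} Work in the algebra of the $N$ blocks
$jk+\{0,\dots,m-1\}$, $0\le j<N$, with its own trace. Put
\[
X=\sum_{j=0}^{N-1}\tau^{jk}(x),\qquad Y=\sum_{j=0}^{N-1}\tau^{jk}(y).
\]
Then $\Tr e^{-X}=1$. By stationarity and induction on $N$, the upper bound in
(\ref{eq:mix}) shows that the density of $\Phi$ on this algebra is at most
$c^N(D_{\Phi^{(m)}})^{\otimes N}\le c^Ne^{-Y}$. Define two spectral projections
and a test by
\[
v=\{X\le N(\Xi(x)+\delta)\},\qquad u=\{Y\ge N(\Xi(y)-\delta)\},\qquad
w_N=uvu .
\]
Since $\Tr v\le e^{N(\Xi(x)+\delta)}\Tr e^{-X}$ and
$ue^{-Y}u\le e^{-N(\Xi(y)-\delta)}\one$, we get
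\[
\Phi(w_N)\le c^N\Tr(ue^{-Y}u\,v)\le c^Ne^{-N(\Xi(y-x)-2\delta)}\le e^{-Nb}.
\]
By (\ref{eq:met}) and Chebyshev's inequality, $\one-u$ and $\one-v$ tend to
zero in the seminorm $\|a\|_\Xi=\Xi(a^*a)^{1/2}$ as $N\to\infty$. So does
$\one-vu=(\one-v)+v(\one-u)$. Hence $\Xi(w_N)=\|vu\|_\Xi^2\to1$.

\smallskip
4. \emph{The translates.} Fix $0\le i<k$. For $n\ge2k$ put
$N=\lfloor n/k\rfloor-1$ and $t_n=\tau^i(w_N)\in\A^{(n)}$. These tests are
typical for $\Xi\circ\tau^{-i}$, and
$\limsup\frac1n\log\Phi(t_n)\le-b/k<-r$ because $\Phi$ is stationary. By
(\ref{eq:avg}) we have $\Xi\circ\tau^{-i}\le k\Psi$. So (\ref{eq:compare})
shows that $\{p_n\}$ is typical for $\Xi\circ\tau^{-i}$. Averaging over $i$
gives $\Psi(p_n)\to1$.
\end{proof}

\section{Stationary null hypotheses}\label{sec:stat}

Every stationary state has a unique decomposition
$\Psi=\int\Xi\,\gamma_\Psi(d\Xi)$, where $\gamma_\Psi$ is a Borel probability
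measure on the ergodic states \cite{ruelle}. Suppose that $s(\Xi,\Phi)$ exists
for $\gamma_\Psi$-almost all $\Xi$. As an almost sure limit of lower
semicontinuous functions of $\Xi$ it is measurable, so we may define
\[
\underline s(\Psi,\Phi)=\essinf_{\gamma_\Psi(d\Xi)}s(\Xi,\Phi),\qquad
\underline s(\Omega,\Phi)=\inf_{\Psi\in\Omega}\underline s(\Psi,\Phi).
\]

\begin{theorem}\label{thm:stat}
Let $\Phi$ be a state on $\AZ$ and $\Omega$ a set of stationary states. Assume
that for each $\Psi\in\Omega$ the pair $(\Xi,\Phi)$ satisfies the HP-condition
for $\gamma_\Psi$-almost all $\Xi$.
\begin{itemize}
\item[1.] For every real $r$, the projections $p_n=p_n(\Phi,r)$ satisfy
$\Phi(p_n)\le2e^{-nr}$ and are typical for each $\Psi\in\Omega$ with
$\underline s(\Psi,\Phi)>r$. In particular, for every $\eta>0$ there is a
sequence of projections, typical for $\Omega$, with
\[
\limsup_{n\to\infty}\frac1n\log\Phi(p_n)\le
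\begin{cases}
-\underline s(\Omega,\Phi)+\eta&\text{if }\underline s(\Omega,\Phi)<\infty,\\
-1/\eta&\text{if }\underline s(\Omega,\Phi)=\infty .
\end{cases}
\]
\item[2.] Every sequence of projections $\{\widetilde p_n\}$ that is typical
for $\Omega$ satisfies
\[
\liminf_{n\to\infty}\frac1n\log\Phi(\widetilde p_n)\ge
-\underline s(\Omega,\Phi).
\]
\end{itemize}
\end{theorem}

\begin{remark}
The hypothesis passes to subsets, so the theorem applies to every subset
$\Omega$ of a set $\Theta$ that satisfies it, as in \cite{source}. If $\Phi$ is
$\ast$-mixing, it applies to every set of stationary states, by
Theorem~\ref{thm:mix}.
\end{remark}

\begin{proof}
1. If $\underline s(\Psi,\Phi)>r$, Proposition~\ref{prop:univ} gives
$\Xi(p_n)\to1$ for $\gamma_\Psi$-almost all $\Xi$. Then $\Psi(p_n)\to1$ by
dominated convergence. For the second assertion take
$r=\underline s(\Omega,\Phi)-\eta$ or $r=1/\eta$.

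2. Let $a$ be a real number with $\liminf\frac1n\log\Phi(\widetilde p_n)<-a$,
and let $\Psi\in\Omega$. Choose a subsequence along which
$\Phi(\widetilde p_n)\le e^{-na}$ and $\sum\Psi(\one-\widetilde p_n)<\infty$.
By monotone convergence, $\sum\Xi(\one-\widetilde p_n)<\infty$ for
$\gamma_\Psi$-almost all $\Xi$. For these $\Xi$ we have
$\Xi(\widetilde p_n)\to1$ along the subsequence, so (\ref{eq:weak}) gives
$a\le s(\Xi,\Phi)$ almost surely. Thus $a\le\underline s(\Psi,\Phi)$ for every
$\Psi\in\Omega$, which proves the lower bound.
\end{proof}

\section{Stein's lemma, typical subspaces and universal compression}
\label{sec:cor}

The following consequences were drawn in \cite{source}, where their ergodic
versions were also inputs to the proof. Here they are obtained without assuming
those versions.

\begin{corollary}[Stein's lemma for stationary states]\label{cor:stein}
Let $\Psi$ be stationary, and let $(\Xi,\Phi)$ satisfy the HP-condition for
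$\gamma_\Psi$-almost all $\Xi$. Then some sequence of projections $\{q_n\}$ is
typical for $\Psi$ and satisfies
$\frac1n\log\Phi(q_n)\to-\underline s(\Psi,\Phi)$. No typical sequence has a
smaller limit inferior.
\end{corollary}

\begin{proof}
Let $r_j$ increase strictly to $\underline s(\Psi,\Phi)$. Choose
$n_1<n_2<\cdots$ such that $\Psi(p_n(\Phi,r_j))\ge1-1/j$ for $n\ge n_j$, and
put $q_n=p_n(\Phi,r_j)$ for $n_j\le n<n_{j+1}$. Now apply (\ref{eq:size}) and
part 2 of Theorem~\ref{thm:stat}.
\end{proof}

\begin{corollary}[Typical subspaces and universal compression]
For stationary $\Psi$ put $\overline s(\Psi)=\esssup_{\gamma_\Psi(d\Xi)}s(\Xi)$.
\begin{itemize}
\item[1.] Some sequence of projections $\{q_n\}$ is typical for $\Psi$ and
satisfies $\frac1n\log\Tr q_n\to\overline s(\Psi)$. No typical sequence has a
smaller limit inferior.
\item[2.] For every $h>0$ there are projections $p_n$ with $\Tr p_n\le2e^{nh}$
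that are typical for all stationary $\Psi$ with $\overline s(\Psi)<h$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\Phi$ have the local densities $d^{-n}\one$. It is an HP-state by
Theorem~\ref{thm:mix}, and $\underline s(\Psi,\Phi)=\log d-\overline s(\Psi)$.
Apply Corollary~\ref{cor:stein} for the first assertion, and
Theorem~\ref{thm:stat} with $r=\log d-h$ for the second.
\end{proof}

\section{Conclusions}

The passage from Stein's lemma to Sanov's theorem consists of
Lemmas~\ref{lem:univ} and \ref{lem:ratio} and one application of the
Cauchy--Schwarz inequality. Stationarity enters it only through
Lemma~\ref{lem:univ}, and ergodicity not at all. The projection $p_n(\Phi,r)$
is determined by $\Phi^{(n)}$ and $r$, so it can be chosen before the null
hypothesis is known. The HP-condition serves only to identify the rate at which
an individual state can be separated from $\Phi$.

The relative equipartition property and the strong converse in
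\cite[Proposition~9]{source} are further statements about individual ergodic
states. They are not part of the theorems proved here, and we have neither used
nor reproved them.

\end{document}
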